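# Sznitman's isomorphism theorem by adding leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sznitman's isomorphism theorem for random interlacements on an arbitrary transient weighted graph. The probability that the interlacement avoids a finite set is a ratio of two values of a Gaussian density. Applied to leaves attached to the graph, this observation is the isomorphism theorem. The proof needs no approximation, moment expansion, Feynman–Kac formula or evaluation of a Gaussian integral. It also proves the generalized second Ray–Knight theorem for finite graphs.

## 1. The theorem

Let $E$ be a countable, connected, locally finite graph with symmetric weights $c_{xy}$, positive exactly on the edges. Put $\lambda_x=\sum_y c_{xy}$. The *walk* jumps from $x$ to $y$ at rate $c_{xy}$, and we assume that it is transient. Let $Z_0,Z_1,\dots$ be its successive positions, and let $\ell_y$ be the total time it spends at $y$. The Green function
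$$
g(x,y)=E_x[\ell_y]=\frac1{\lambda_y}\sum_{n\ge0}P_x[Z_n=y]
$$
is finite and symmetric. The *Gaussian free field* $\varphi$ is the centered Gaussian field with covariance $g$.

In [14] the holding times have mean $1$ and the time spent at $x$ is then divided by $\lambda_x$, which gives the same occupation times. As there, a walk is a sequence of positions and holding times, so possible explosion plays no role.

The *equilibrium measure* of a finite set $K$ is
$$
e_K(y)=\lambda_y\,P_y[Z_n\notin K\text{ for all }n\ge1],\qquad y\in K,
$$
and its total mass is the capacity $\operatorname{cap}(K)$.

For a finitely supported measure $\mu$, a *cloud of intensity $\mu$* consists of independent walks, with independent Poisson$(\mu(x))$ numbers of them starting at the vertices $x$. The definition of random interlacements [14, (1.7)–(1.8)] gives the following description, which is all we use about them.

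> For finite $K$, the trajectories of label at most $u$ that visit $K$, followed from their first visit to $K$, form a cloud of intensity $ue_K$. For $x\in K$, the occupation time $L_{x,u}$ is the total time this cloud spends at $x$.

**Theorem** (Sznitman [14, Theorem 0.1]). *Let $u\ge0$, and let $\varphi$ be independent of the interlacement. Then*
$$
\Big(L_{x,u}+\tfrac12\varphi_x^2\Big)_{x\in E}\ \overset{\text{law}}{=}\ \Big(\tfrac12\big(\varphi_x+\sqrt{2u}\big)^2\Big)_{x\in E}.
$$

### Earlier proofs

Sznitman [14] approximates the interlacement by walks on finite graphs and applies the generalized second Ray–Knight theorem of Eisenbaum, Kaspi, Marcus, Rosen and Shi [4]. Eisenbaum and Kaspi [3] instead apply that theorem to an extended Markov process. Both routes also require a proof of the Ray–Knight theorem. Short ones use a martingale (Sabot–Tarrès [11]), Ward identities (Bauerschmidt–Helmuth–Swan [1]), loop soups (Le Jan [5]) or Gaussian integration by parts (see Biskup [2, §2.5]).

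The simplest proofs I know are Rosen's direct ones, by moments [10, §9] and by Laplace transforms ([9, Theorem 2.1] and [10, §10.6]). Reduced to the discrete setting, the argument of [9] has three parts:

1. Compute all moments of the occupation times of one trajectory, by a formula of Kac's type.
2. Sum them, for small potentials, in the exponential formula for Poisson processes, as in [13, Theorem 2.1].
3. Evaluate the Laplace transform of a shifted squared Gaussian vector, expand the result in a series, and compare the two series.

The series can be avoided by using the Feynman–Kac equation, as in [6, (1.12)]. One then still makes two separate calculations, one for the walk and one for the field, and finds that the answers agree.

### What is new

The contribution is a proof that makes neither calculation. The basic avoidance formula for interlacements [12, 15] can be written as
$$
\mathbb P[\text{no trajectory visits }A]=e^{-u\operatorname{cap}(A)}=\frac{p(\sqrt{2u}\,\mathbf 1)}{p(0)},
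$$
where $p$ is the density of the free field on $A$ and $\mathbf 1=(1,\dots,1)$. We take $A$ to be a set of new leaves attached to the graph. The left side is then the Laplace transform of the occupation field, and the right side is the ratio of the Laplace transforms of the two squared fields. The weights of the new edges are the Laplace variables.

The ingredients are classical. Reading a Laplace transform as the probability of no Poisson mark is van Dantzig's method of collective marks. The convolution formula for a Gaussian vector with added noise is familiar from regression [8, Chapter 2]. Enlarging a graph without changing the walk or the field on the original vertices also underlies Lupu's metric-graph method [7]. I have not found the present argument in the literature.

## 2. The proof

A transient walk that visits a finite set $A$ has a last visit to it. This visit occurs at step $n$ and at vertex $y\in A$ with probability $P_x[Z_n=y]\,e_A(y)/\lambda_y$. Summing over $n$ and $y$ gives the last-exit formula
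$$
P_x[\text{the walk visits }A]=\sum_{y\in A}g(x,y)\,e_A(y).\tag{1}
$$
For $x\in A$ both sides equal $1$.

**Lemma.** *Let $A$ be a finite set of vertices of a transient weighted graph. Suppose that $G=(g(x,y))_{x,y\in A}$ is nonsingular, and let $p$ be the centered Gaussian density with covariance $G$. If a cloud spends mean total time $u$ at each vertex of $A$, then*
$$
\mathbb P[\text{the cloud avoids }A]=\frac{p(\sqrt{2u}\,\mathbf 1)}{p(0)}.
$$

*Proof.* Let $\mu$ be the intensity, so that $\sum_x\mu(x)g(x,y)=u$ for $y\in A$. By (1), the number of walks that visit $A$ is Poisson with mean $u\sum_{y}e_A(y)$. Also by (1), $Ge_A=\mathbf 1$. The left side is therefore $\exp(-u\langle\mathbf 1,G^{-1}\mathbf 1\rangle)$. So is the right side, since $p(z)/p(0)=\exp(-\frac12\langle z,G^{-1}z\rangle)$. ∎

**Proof of the Theorem.** Fix a finite nonempty set $K\subset E$ and numbers $v_x>0$, $x\in K$. Join each $x\in K$ to a new vertex $x'$ by an edge of weight $v_x$. Let $E'$ be the enlarged graph, $K'$ the set of new leaves, and $g'$ the Green function of $E'$.

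*The walk.* Take a walk on $E$. While it is at $x\in K$, place marks at the times of an independent Poisson process of rate $v_x$. At each such mark, insert a stay at $x'$ of independent exponential duration with mean $1/v_x$, and then resume the walk. By lack of memory, the resulting process crosses each edge at a rate equal to its weight, so it is the walk on $E'$. Only finitely many stays are inserted, so $E'$ is transient.

From $x$, this walk makes on average $v_y\,g(x,y)$ visits to $y'$, each of mean duration $1/v_y$. From $x'$, it first waits a mean time $1/v_x$ and then moves to $x$. Hence, for $x,y\in K$,
$$
g'(x,y')=g(x,y),\qquad g'(x',y')=g(x,y)+\frac{1_{\{x=y\}}}{v_x}.\tag{2}
$$

*The cloud.* Make these insertions independently in every walk of the cloud of intensity $ue_K$. The result is a cloud on $E'$. By (2), the symmetry of $g$, and (1), its mean total time at each leaf $y'$ is $u\sum_{x\in K} e_K(x)g(x,y)=u$. Given the original cloud, the total number of marks is Poisson with mean $\sum_{x\in K}v_xL_{x,u}$. Thus
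$$
\mathbb P[\text{the cloud avoids }K']=\mathbb E\Big[e^{-\sum_{x\in K}v_xL_{x,u}}\Big].\tag{3}
$$

*The field.* Let $\eta_x\sim N(0,1/v_x)$, $x\in K$, be independent of each other and of $\varphi$. By (2), the restriction of $g'$ to $K'$ is the covariance matrix of $(\eta_x-\varphi_x)_{x\in K}$, and in particular it is nonsingular. Conditioning on $\varphi$ shows that the density of this vector is
$$
p(z)=C\;\mathbb E\Big[e^{-\frac12\sum_{x\in K}v_x(\varphi_x+z_x)^2}\Big],\tag{4}
$$
where $C$ does not depend on $z$. Both sides are continuous, so this holds for every $z\in\mathbb R^K$.

Now apply the Lemma to $K'\subset E'$. By (3) and (4), it says that
$$
\mathbb E\Big[e^{-\sum_{x\in K}v_xL_{x,u}}\Big]\;\mathbb E\Big[e^{-\frac12\sum_{x\in K}v_x\varphi_x^2}\Big]
=\mathbb E\Big[e^{-\frac12\sum_{x\in K}v_x(\varphi_x+\sqrt{2u})^2}\Big].
$$
The two nonnegative fields in the Theorem, restricted to $K$, therefore have the same Laplace transform on $(0,\infty)^K$, and so the same law. Since $K$ is arbitrary, the Theorem follows. ∎

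## 3. By-products

The results on which the earlier proofs rest now follow from the same argument. Nothing in this section is used above.

**The Laplace transform of the occupation field.** Let $\kappa$ be the capacity of $K'$ in $E'$. Equation (3) and the proof of the Lemma give
$$
\mathbb E\Big[e^{-\sum_{x\in K}v_xL_{x,u}}\Big]=e^{-u\kappa}.
$$
So the Laplace exponent of the occupation field is the capacity of the leaves. With $G_K=(g(x,y))_{x,y\in K}$ and $V=\operatorname{diag}(v)$, equation (2) gives
$$
\kappa=\langle\mathbf 1,(G_K+V^{-1})^{-1}\mathbf 1\rangle=\langle v,(I+G_KV)^{-1}\mathbf 1\rangle.
$$
This is the known formula [14, (1.11)], obtained directly for all $v\in(0,\infty)^K$ with no smallness condition.

**The shifted identity.** For real $b$ we have $p(b\mathbf 1)=p(0)e^{-b^2\kappa/2}$, and hence $e^{-u\kappa}p(b\mathbf 1)=p(\sqrt{2u+b^2}\,\mathbf 1)$. By (4), this proves the variant in [14, Remark 3.1]:
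$$
\Big(L_{x,u}+\tfrac12(\varphi_x+b)^2\Big)_{x\in E}\ \overset{\text{law}}{=}\ \Big(\tfrac12\big(\varphi_x+\sqrt{2u+b^2}\big)^2\Big)_{x\in E}.
$$

**The generalized second Ray–Knight theorem** [4]. On a finite connected weighted graph, run the walk from a vertex $o$ until it has spent time $u$ at $o$. Let $\mathcal L_x$ be the time it has then spent at $x$. Let $g$ now be the Green function of the walk killed on hitting $o$, and let $\varphi$ be an independent centered Gaussian field with covariance $g$. Then
$$
\Big(\mathcal L_x+\tfrac12\varphi_x^2\Big)_{x\ne o}\ \overset{\text{law}}{=}\ \Big(\tfrac12\big(\varphi_x+\sqrt{2u}\big)^2\Big)_{x\ne o}.
$$

Indeed, Section 2 applies unchanged to killed walks, and the only property of the intensity $ue_K$ used there is that the cloud spends mean time $u$ at each vertex of $K$. The walk leaves $o$ for $x$ at rate $c_{ox}$, so its excursions from $o$ form a cloud of killed walks with intensity $\mu(x)=uc_{ox}$. This cloud spends mean time $u\sum_x g(y,x)c_{xo}$ at $y\neq o$. The term $g(y,x)c_{xo}$ is the probability that the walk from $y$ first enters $o$ from $x$. These probabilities sum to $1$, so the mean time is $u$, as required.
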